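\documentclass[reqno,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T^n}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\kk}{\mathbf k}
\newcommand{\tv}{\tilde{\mathbf v}}
\newcommand{\tc}{\tilde c}
\newcommand{\Vs}{\mathbf H^1_\sigma}
\newcommand{\NN}{\mathcal N}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\|#1\|}

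\begin{document}
\title{\bfseries Optimal nonlocal-to-local convergence rates for weak solutions
to a Navier--Stokes--Cahn--Hilliard system without strict separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
Rates for the nonlocal-to-local limit of the Model~H with singular potential are
known for strong solutions, as long as the local phase-field stays away from the
pure phases. We prove rates for finite-energy weak solutions, with no separation
property. The kernel may be any nonnegative radial kernel with normalized second
moment, and the potential may be of logarithmic or double obstacle type. In two
dimensions the result is unconditional. In three dimensions it holds as long as
the local velocity is regular, and beyond that time every nonlocal solution is
still close to a solution of the local system with a small force. For kernels of
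width $\eps$, the rate is $\eps$ in bounded domains and $\eps^{3/2}$ on the torus.
Both exponents are optimal for the Flory--Huggins potential. The key step is an
estimate for the capillary force, based on convexity and volume-preserving flows.
\tableofcontents}

\section{Introduction}

Diffuse-interface models describe a mixture of two viscous fluids by a velocity
$\vv$, a pressure $p$, a phase-field $c\in[-1,1]$ and a chemical potential $\mu$.
For equal densities, the basic example is the \emph{Model~H} of \cite{HH}. With
density, viscosity and mobility normalized to one, it reads
\begin{subequations}\label{H}
\begin{align}
&\partial_t\vv+(\vv\cdot\nabla)\vv-\Delta\vv+\nabla p=-c\nabla\mu,
\qquad\operatorname{div}\vv=0,\label{H1}\\
&\partial_tc+\vv\cdot\nabla c=\Delta\mu,\\
&\mu=\mathcal L_\eps c+f'(c)
\end{align}
\end{subequations}
in $\Omega\times(0,T)$. Here $n\in\{2,3\}$, and $\Omega$ is the torus $\TT$ or a
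bounded domain in $\R^n$. In the latter case, $\vv=0$ and $\partial_{\mathbf n}\mu=0$
on $\Gamma=\partial\Omega$. The capillary force $-c\nabla\mu$ agrees with
$\mu\nabla c$ up to a gradient. The potential is $f(s)=F(s)-\frac{\theta_0}2s^2$
with $F$ convex, the main example being the \emph{Flory--Huggins potential}
\begin{equation}\label{log}
F(s)=\tfrac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big],\qquad0<\theta<\theta_0 .
\end{equation}
In the \emph{local} model ($\eps=0$), $\mathcal L_0=-\Delta$ with Neumann or
periodic boundary conditions. In the \emph{nonlocal} model ($\eps>0$),
\[
\mathcal L_\eps u(x)=\int_\Omega J_\eps(x-y)\big(u(x)-u(y)\big)\dd y,
\]
where $J_\eps$ concentrates at the origin as $\eps\to0$. Both systems conserve the
mean of $c$ and dissipate the energy
\[
E_\eps(\vv,c)=\frac12\int_\Omega|\vv|^2+\mathcal E_\eps(c)+\int_\Omega f(c),
\qquad\mathcal E_\eps(c)=\frac12\int_\Omega c\,\mathcal L_\eps c .
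\]
Their solution theory was developed in \cite{Abels,GMT} and \cite{FG,HKP},
respectively.

For weak solutions, the limit $\eps\to0$ has been justified by compactness, see
\cite{DST} for the Cahn--Hilliard equation and \cite{AT} for two-phase flows; a
micropolar variant is studied in \cite{CL}. Abels and Hurm \cite{AH} obtained
rates for $\mathcal L_\eps u\to-\Delta u$ in $L^2$ when $u\in H^3$, and applied them
to the Cahn--Hilliard equation. Their operator estimates were extended to $L^p$
and to singular, anisotropic kernels in \cite{AHK}. For a fractional
Cahn--Hilliard equation with exterior Neumann conditions, a first-order rate was
proved in \cite{BF}, provided that the limit lies in $L^2(0,T;H^3)$.

The closest earlier result is that of Hurm, Knopf and Poiatti
\cite[Theorem~3.3]{HKP}. They proved the rates $\eps^{1/2}$ in bounded domains and
$\eps$ on the torus for \eqref{H}. Both solutions have to be strong. The local one
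must also be \emph{strictly separated}, that is, $|c|\le1-\delta$. Separation gives
$c\in H^3$ and controls the singular part of the capillary force. For $n=2$ it is
obtained from a growth condition on $F'$. For $n=3$ it is assumed at $t=0$, and the
result covers only a short initial time interval.

\paragraph{Outline of this paper.}
Theorem~\ref{T1} removes these restrictions and raises both exponents by
$\frac12$. It compares weak solutions, and only finite energy is required of the
phase-fields. If $n=3$, it applies on the whole interval of regularity of the local
velocity. Theorem~\ref{T2} is a substitute that needs no regularity at all.
Theorem~\ref{T3} shows that the exponents are optimal. In particular, the order
$\eps^2$ suggested by Taylor expansion on the torus fails on bounded sets of the
energy space, even for \eqref{log} in two dimensions.

The upper bounds are proved in Section~\ref{S4}. The main obstacle is the term
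$\int(F'(c_\eps)-F'(c))\,\ww\cdot\nabla c$ with solenoidal $\ww$. We transport $c$
along the flow of $\ww$, which preserves $\int F(c)$, and bound this term through
the dissipative quantity $\int(F'(c_\eps)-F'(c))(c_\eps-c)$. We also need
consistency estimates below $H^3$. The lower bounds are proved in Section~\ref{S5}.

\section{Notation and preliminaries}

\subsection{Notation}
\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item \textbf{Function spaces.} We write $(\cdot,\cdot)$ and $\norm\cdot$ for the
inner product and norm of $L^2(\Omega)$, $\norm\cdot_p$ for the norm of
$L^p(\Omega)$, and $L^pX=L^p(0,T;X)$. The mean of $u$ is $\bar u$. We set
$H^2_N=\{u\in H^2:\partial_{\mathbf n}u=0\text{ on }\Gamma\}$. The spaces
$\mathbf L^2_\sigma$ and $\Vs$ are the closures of the smooth solenoidal fields with
compact support, or with zero mean if $\Omega=\TT$.
\item \textbf{Differences.} We put $\delta_hu=u(\cdot+h)-u$ and
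$s_\pm=\max\{\pm s,0\}$. The unit sphere $\Sp$ carries its normalized measure
$\mathrm d\sigma$. Functions on $\TT$ are regarded as periodic, and then
$1_\Omega\equiv1$.
\end{enumerate}

\subsection{Assumptions}
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} $n\in\{2,3\}$, and $\Omega$ is a bounded $C^3$ domain or
$\TT=(\R/2\pi\mathbb Z)^n$. We set $\alpha=1$ in the first case and
$\alpha=\frac32$ in the second.
\item\label{A2} $J_\eps(z)=\rho_\eps(|z|)/|z|^2$, where $\rho_\eps\ge0$ is measurable
and $\mathrm d\nu_\eps=\frac1{2n}\mathcal H^{n-1}(\Sp)\rho_\eps(r)r^{n-1}\dd r$ is a
probability measure on $(0,\infty)$. With $\hat r=\min\{r,1\}$, we define
\[
\ell_\eps=\int\hat r\dd\nu_\eps(r),\qquad\omega_\eps=\int\hat r^{\,\alpha}\dd\nu_\eps(r).
\]
\item\label{A3} $f(s)=F(s)-\frac{\theta_0}2s^2$, where $\theta_0\ge0$ and
$F\in C([-1,1])\cap C^2(-1,1)$ is convex with $F(0)=F'(0)=0$. We set $F=+\infty$
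outside $[-1,1]$ and denote its subdifferential by $\partial F$.
\end{enumerate}
We fix $K>0$ and $\delta_0\in(0,1)$. Data $(\vv_0,c_0)\in\mathbf L^2_\sigma\times L^\infty$
are \emph{$\eps$-admissible} if
\[
|c_0|\le1,\qquad|\bar c_0|\le1-\delta_0,\qquad\norm{\vv_0}+\mathcal E_\eps(c_0)\le K .
\]
Unless stated otherwise, constants $C$ depend only on $\Omega,f,K,\delta_0$.

\begin{remark}
The normalization in \ref{A2} is that of \cite{HKP}. The concentration condition
imposed there is equivalent to $\omega_\eps\to0$, and we do not need
$J_\eps\in W^{1,1}$. Jensen's inequality gives $\ell_\eps^2\le\omega_\eps$. By a
\emph{rescaled kernel} we mean $\rho_\eps(r)=\eps^{-n}\rho_1(r/\eps)$ with $\rho_1$
of bounded support. Then $\omega_\eps$ is a constant multiple of $\eps^\alpha$ for
small $\eps$. Assumption \ref{A3} covers all potentials of \cite{HKP}, and also the
double obstacle potential, for which $F=0$ on $[-1,1]$.
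\end{remark}

\subsection{Preliminaries}
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item \textbf{Dual norms.} Let $\NN$ be the inverse of $\mathcal L_0$ on elements
of $(H^1)'$ with zero mean, and let $A_S$ be the Stokes operator. We use the dual
norms $\norm u_*=\norm{\nabla\NN u}$ and $\norm\zz_\sigma=\norm{\nabla A_S^{-1}\zz}$,
and the estimate $\norm{A_S^{-1}\zz}_{H^2}\le C\norm\zz$.
\item \textbf{Bilinear forms.} Let $a_0(u,\phi)=(\nabla u,\nabla\phi)$, $V_0=H^1$ and
\[
a_\eps(u,\phi)=\frac12\int_\Omega\int_{\R^n}1_\Omega(x+z)J_\eps(z)\,
\delta_zu(x)\,\delta_z\phi(x)\dd z\dd x\qquad(\eps>0).
\]
We write $[u]_\eps^2=a_\eps(u,u)=2\mathcal E_\eps(u)$, and $V_\eps$ is the Hilbert
space of all $u\in L^2$ with $[u]_\eps<\infty$. Extending $u-\bar u$ to $\R^n$ shows
that $[u]_\eps\le C\norm{\nabla u}$. In polar coordinates,
\begin{equation}\label{polar}
\begin{gathered}
a_\eps(u,\phi)=\int(L_ru,\phi)\dd\nu_\eps(r),\\
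L_ru(x)=\frac{2n}{r^2}\int_\Sp1_\Omega(x+r\sigma)\big(u(x)-u(x+r\sigma)\big)\dd\sigma .
\end{gathered}
\end{equation}
The operator $L_r$ is symmetric and nonnegative on $L^2$, with norm at most
$4n/r^2$. Hence $S_r=L_r+\Delta$ is symmetric on $H^2_N$, and $S_r1=0$.
\item \textbf{Weak solutions.} For $\eps\ge0$, a \emph{weak solution} on $[0,T]$
consists of
\begin{gather*}
\vv\in C_{\rm w}([0,T];\mathbf L^2_\sigma)\cap L^2\Vs,\qquad
c\in L^\infty V_\eps\cap H^1(0,T;(H^1)'),\\
\mu\in L^2H^1,\qquad\xi\in L^2L^2\ \text{ with }\ \xi\in\partial F(c)\text{ a.e.}
\end{gather*}
It attains the data $(\vv_0,c_0)$, satisfies \eqref{H1} when tested with solenoidal
fields, and obeys, for almost every $t$,
\begin{gather}
\langle\partial_tc,\phi\rangle+(\nabla\mu,\nabla\phi)=(c\vv,\nabla\phi)
\quad\text{for all }\phi\in H^1,\label{W1}\\
(\mu,\phi)=a_\eps(c,\phi)+(\xi-\theta_0c,\phi)\quad\text{for all }\phi\in V_\eps,\label{W2}\\
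E_\eps(\vv(t),c(t))+\int_0^t\big(\norm{\nabla\vv}^2+\norm{\nabla\mu}^2\big)
\le E_\eps(\vv_0,c_0).\label{W3}
\end{gather}
For $\eps$-admissible data it follows that $|c|\le1$, $\bar c=\bar c_0$ and
\begin{equation}\label{bounds}
\operatorname*{ess\,sup}_{(0,T)}\big(\norm\vv+[c]_\eps\big)
+\norm{\nabla\vv}_{L^2L^2}+\norm{\nabla\mu}_{L^2L^2}\le C .
\end{equation}
\end{enumerate}

\subsection{Known results and important tools}

For the potentials and $W^{1,1}$ kernels of \cite{HKP}, global weak solutions exist,
see \cite{Abels,FG} and \cite[Proposition~2.4, Theorem~3.1]{HKP}. Our estimates apply
to every weak solution, however it was constructed.

We use two classical facts about the Navier--Stokes equations with a force
$\kk\in L^2L^2$, see \cite{Sohr,Temam}. A \emph{Leray--Hopf solution} is a weak
solution that satisfies the energy inequality starting from $t=0$.

\begin{proposition}\label{NS}
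\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Let $\uu_1,\uu_2$ be Leray--Hopf solutions with forces $\kk_1,\kk_2$, and let
$\uu_2\in L^4L^{2n}$. Then $\zz=\uu_1-\uu_2$ satisfies
\[
\norm\zz_{L^\infty L^2\cap L^2H^1}\le C\big(\norm{\zz(0)}+\norm{\kk_1-\kk_2}_{L^2(\Vs)'}\big)
\exp\big(C\norm{\uu_2}_{L^4L^{2n}}^4\big).
\]
\item If $n=3$, every $\uu_0\in\Vs$ generates a local strong solution $\uu$. It can be
continued as long as its $L^4L^6$ norm stays finite, and
\[
\norm\uu_{L^\infty H^1\cap L^2H^2}\le C\big(\norm{\nabla\uu_0}+\norm\kk_{L^2L^2}\big)
\exp\big(C\norm\uu_{L^4L^6}^4\big).
\]
\end{enumerate}
\end{proposition}

\section{Main results}

Quantities with index $\eps$ belong to the nonlocal system and those without index
to the local one. A tilde denotes their difference, as in $\tc=c_\eps-c$ and
$\tc_0=c_{\eps,0}-c_0$. We measure the error by
\[
\Err_\eps(T)=\norm\tv_{L^\infty(\Vs)'}+\norm\tc_{L^\infty(H^1)'}
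+\norm\tv_{L^2L^2}+\norm\tc_{L^2L^2}+\Big(\int_0^T\mathcal E_\eps(\tc)\dd t\Big)^{1/2}.
\]
The initial error is $\Err_\eps^0=\norm{\tc_0}_{(H^1)'}+\norm{\tv_0}_\sigma$ if $n=2$, and
\[
\Err_\eps^0=\norm{\tc_0}_{(H^1)'}+\inf\big\{\norm{\uu_0-\vv_0}_\sigma+\norm{\vv_{\eps,0}-\uu_0}:
\uu_0\in\Vs,\ \norm{\nabla\uu_0}\le K\big\}
\]
if $n=3$. The infimum is at most $\norm{\tv_0}$ if $\norm{\nabla\vv_0}\le K$, and at
most $\norm{\tv_0}_\sigma$ if $\norm{\nabla\vv_{\eps,0}}\le K$.

\subsection{Convergence rates for weak solutions}

\begin{theorem}\label{T1}
Assume \ref{A1}--\ref{A3} and let $\eps,T>0$. Consider any nonlocal weak solution
with $\eps$-admissible data and any local weak solution with $0$-admissible data
on $[0,T]$. If $n=3$, assume also that the local velocity satisfies
\begin{equation}\label{serrin}
\vv_0\in\Vs,\qquad\norm{\nabla\vv_0}+\norm\vv_{L^4L^6}\le K .
\end{equation}
Then the following holds, with $C$ independent of $T$ and of the kernel.
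\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Err_\eps(T)\le Ce^{CT}(\Err_\eps^0+\omega_\eps)$.
\item If $n=3$, $\vv_{\eps,0}\in\Vs$, $\norm{\nabla\vv_{\eps,0}}\le K$ and
$Ce^{CT}(\Err_\eps^0+\omega_\eps)\le1$, then $\vv_\eps$ is regular on all of $[0,T]$,
with $\norm{\vv_\eps}_{L^\infty H^1\cap L^2H^2}\le C$.
\item If $\norm{\nabla\mu_\eps}+\norm{\nabla\mu}+\norm{\nabla\vv}\le K$ a.e.\ in $(0,T)$, then
\[
\norm\tv_{L^\infty L^2\cap L^2H^1}\le Ce^{CT}\big(\Err_\eps^0+\norm{\tv_0}+\omega_\eps\big).
\]
\end{enumerate}
\end{theorem}

For the data of \cite[Theorem~3.3]{HKP}, condition \eqref{serrin} holds with some $K$
for every $T$ below the maximal existence time of the local strong solution. Some
condition of this kind is to be expected. Indeed, for $c\equiv0$ both systems reduce
to the Navier--Stokes equations, so (i) without the bound on $\norm\vv_{L^4L^6}$ would
imply uniqueness of Leray--Hopf solutions with data in $\Vs$. The next result needs
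no such condition.

\begin{theorem}\label{T2}
Assume \ref{A1}--\ref{A3}. Consider any nonlocal weak solution on $[0,T]$ with
$0$-admissible data $(\vv_0,c_0)$. Let $(c,\mu,\xi)$, with the regularity in
\textup{(P3)} and $c(0)=c_0$, solve the local equations \eqref{W1}--\eqref{W2} with
velocity $\vv_\eps$. Then $(\vv_\eps,c,\mu)$ solves the local Model~H with an
additional force $\mathbf h_\eps$ in \eqref{H1}, and
\[
\norm{\mathbf h_\eps}_{L^1(\Vs)'}+\norm{c_\eps-c}_{L^\infty(H^1)'\cap L^2L^2}\le Ce^{CT}\omega_\eps .
\]
\end{theorem}

For the solvability of the local equations with prescribed velocity and
potential \eqref{log}, see \cite{Abels}.

\subsection{Optimality of the rates}

\begin{theorem}\label{T3}
Assume \ref{A1} and \ref{A2}, and let $F$ be given by \eqref{log}. In both statements
below, the local solution satisfies \eqref{serrin}, and the nonlocal one is any weak
solution with the same initial data.
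\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Let $\Omega$ be a bounded domain. There are $T,\kappa>0$ and
$c_0\in H^3\cap H^2_N$ with $|c_0|\le\frac14$ such that, for the data $(0,c_0)$ and
every kernel,
\[
\norm\tc_{L^\infty(H^1)'}+\norm\tc_{L^2L^2}+\norm\tv_{L^2L^2}\ge\kappa\,\omega_\eps .
\]
\item Let $\Omega=\TT$, let the kernel be rescaled, and let $T>0$. There are $\kappa>0$
and data $(0,c_0^\eps)$, which are $0$-admissible with $K,\delta_0$ independent of
$\eps$, such that for all small $\eps$,
\[
\Err_\eps(T)\ge\kappa\,\eps^{3/2}/|\ln\eps| .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) concerns the full error and bounded sets of data, which is the setting of
Theorem~\ref{T1}. We do not know whether the first four terms of $\Err_\eps$ alone
always converge faster on the torus. For smoother local solutions the full error
does, see Remark~\ref{smooth}.
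\end{remark}

\section{Proof of Theorems~\ref{T1} and \ref{T2}}\label{S4}

We write $\ell=\ell_\eps$, $\omega=\omega_\eps$ and $[\,\cdot\,]=[\,\cdot\,]_\eps$.
``Small'' means below a threshold that depends only on $\Omega,f,K,\delta_0$.
As in \cite{GMT,HKP}, the solutions are compared in dual norms.

\subsection{A splitting of the nonlocal energy space}

The first lemma is a quantitative relative of Ponce's inequality \cite{Ponce}.

\begin{lemma}\label{split}
Let $\ell$ be small. For every $u\in V_\eps$ there is $u^\flat\in H^1$ with
\begin{equation}\label{flat}
\norm{\nabla u^\flat}+\ell^{-1}\norm{u-u^\flat}\le C[u],\qquad
\norm{u^\flat}_\infty\le\norm u_\infty .
\end{equation}
Consequently $\norm{u-\bar u}\le C[u]$, and
\begin{alignat}{2}
\norm u^2&\le C\norm u_*[u]+C\ell^2[u]^2&\qquad&\text{if }\bar u=0,\label{interp}\\
\norm u_3&\le C\big([u]+|\bar u|+\ell^2\big)&&\text{if }|u|\le2.\label{L3}
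\end{alignat}
\end{lemma}

\begin{proof}
Markov's inequality gives $\nu_\eps((0,2\ell])\ge\frac12$. By \eqref{polar}, there is
$r\le2\ell$ with $(L_ru,u)\le2[u]^2$. Choose $N\in\mathbb N$ with
$\delta:=Nr\in[2\ell,4\ell]$.

By the uniform cone property, there are finitely many balls $B_j$ covering
$\overline\Omega$ and open caps $\Sigma_j\subset\Sp$, depending only on $\Omega$, with
the following property. For $x\in\Omega\cap B_j$ and $\sigma,\tau\in\Sigma_j$, the
polygon through $x$, $x+\delta\sigma$, $x+\delta(\sigma+\tau)$ lies in $\Omega$.
Dividing it into $2N$ steps of length $r$, we get
\[
\int_{\Sigma_j}\int_{\Sigma_j}\int_{\Omega\cap B_j}|u(x+\delta(\sigma+\tau))-u(x)|^2
\dd x\dd\sigma\dd\tau\le CN^2r^2(L_ru,u)\le C\ell^2[u]^2 .
\]
The map $(\sigma,\tau)\mapsto\sigma+\tau$ is a submersion where $\sigma\ne\pm\tau$.
Hence the image of $\mathrm d\sigma\dd\tau$ dominates a positive multiple of Lebesgue
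measure on some ball in $\Sigma_j+\Sigma_j$. Fix a smooth probability density
$\eta_j$ supported in this ball, and set $u_j(x)=\int\eta_j(h)u(x+\delta h)\dd h$. Then
\[
\nabla u_j(x)=-\delta^{-1}\int\nabla\eta_j(h)\big(u(x+\delta h)-u(x)\big)\dd h ,
\]
so $u_j-u$ and $\delta\nabla u_j$ are bounded by $C\ell[u]$ in $L^2(\Omega\cap B_j)$.
With a subordinate partition of unity, put $u^\flat=\sum\chi_ju_j$. Since
$\nabla u^\flat=\sum\chi_j\nabla u_j+\sum(u_j-u)\nabla\chi_j$, we obtain \eqref{flat}.

Poincar\'e's inequality for $u^\flat$ gives $\norm{u-\bar u}\le C[u]$. Estimate
\eqref{interp} follows from $\norm u^2=(u,u^\flat)+(u,u-u^\flat)$. For \eqref{L3}, use
$H^1\hookrightarrow L^3$ for $u^\flat$, together with
$\norm{u-u^\flat}_3\le C(\ell[u])^{2/3}\le C([u]+\ell^2)$.
\end{proof}

\subsection{Uniform estimates for weak solutions}

The next two lemmas adapt standard arguments (cf.\ \cite{Abels,HKP}) to \ref{A2}
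and \ref{A3}.

\begin{lemma}\label{apriori}
Let $\eps\ge0$. Let $c\in V_\eps$, $\mu\in H^1$ and $\xi\in L^2$ satisfy \eqref{W2},
$\xi\in\partial F(c)$ and $|\bar c|\le1-\delta_0$. Then
$\norm\mu_{H^1}+\norm\xi_6\le C(1+\norm{\nabla\mu})$. If $\eps=0$, then also
$c\in H^2_N$ and $\norm c_{W^{2,6}}\le C(1+\norm{\nabla\mu})$.
\end{lemma}

\begin{proof}
The inequality $F(s)\ge F(c)+\xi(s-c)$ with $s=\bar c+\delta_0\operatorname{sgn}\xi$
gives $\delta_0|\xi|\le\xi(c-\bar c)+C$. Testing \eqref{W2} with $c-\bar c$ therefore
yields $\norm\xi_1\le C(1+\norm{\nabla\mu})$. Testing with $1$ then bounds $\bar\mu$.

Let $\beta_\lambda$ be the Yosida approximation of $\partial F$ and let
$g_1=\mu+(\theta_0+1)c$. By convex minimization, there is $u_\lambda\in V_\eps$ with
\[
a_\eps(u_\lambda,\phi)+(u_\lambda+\xi_\lambda,\phi)=(g_1,\phi)\quad\text{for all }\phi\in V_\eps,
\qquad\xi_\lambda=\beta_\lambda(u_\lambda).
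\]
Truncations of $\xi_\lambda^5$ are nondecreasing Lipschitz functions of $u_\lambda$ that
vanish at zero. Testing with them gives $\norm{\xi_\lambda}_6\le\norm{g_1}_6$. Since
$\xi_\lambda\in\partial F(u_\lambda-\lambda\xi_\lambda)$, monotonicity implies
\[
[u_\lambda-c]^2+\norm{u_\lambda-c}^2\le-\lambda(\xi_\lambda-\xi,\xi_\lambda)\le\lambda\norm\xi^2 .
\]
Thus $\xi_\lambda\rightharpoonup\xi$ and $\norm\xi_6\le\norm{g_1}_6$. The last claim
is elliptic regularity.
\end{proof}

\begin{lemma}\label{chain}
Let $\eps=0$ or let $\ell$ be small. For every solution of \eqref{W1}--\eqref{W2} with
the regularity in \textup{(P3)}, the free energy $\Phi(c)=\mathcal E_\eps(c)+\int f(c)$
is absolutely continuous on $[0,T]$, and
\begin{equation}\label{free}
\ddt\Phi(c)+\norm{\nabla\mu}^2=(c\nabla\mu,\vv).
\end{equation}
In particular, the velocity of a weak solution is a Leray--Hopf solution with force
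$-c\nabla\mu$.
\end{lemma}

\begin{proof}
By \eqref{interp} or its local analogue, $\theta_0\norm h^2\le[h]^2+2C_1\norm h_*^2$
whenever $\bar h=0$. So $\Psi(h)=\Phi(\bar c_0+h)+C_1\norm h_*^2$ is convex. It is lower
semicontinuous in $L^2$ and its domain is bounded in $L^2$. Hence it is also lower
semicontinuous for $\norm\cdot_*$. By \eqref{W2}, $\mathcal L_0\mu+2C_1h$ is a
subgradient at $h=c-\bar c_0$ for this Hilbert norm, and it is square integrable in
time. The chain rule for convex functionals \cite[Lemme~3.3]{Brezis} gives absolute
continuity and $\ddt\Phi(c)=\langle\partial_tc,\mu\rangle$, which is \eqref{free}.
Subtracting its integral from \eqref{W3} proves the last claim.
\end{proof}

\subsection{Consistency in bounded domains}

As in \cite{AH}, we start from a Taylor expansion. We then use the symmetry of $S_r$
to lower the required regularity from $H^3$ to $H^2$.

\begin{lemma}\label{consB}
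Let $\Omega$ be a bounded domain. For $r>0$, $u\in H^2_N$ and $\phi\in H^1$,
\begin{equation}\label{Sr}
\norm{S_ru}\le C\norm u_{H^2},\qquad|(S_ru,\phi)|\le C\hat r\norm u_{H^2}\norm{\nabla\phi}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\norm{L_r}\le4n/r^2$ and $(S_ru,1)=0$, we may assume that $r$ is small and
$\bar\phi=0$. We extend functions to $\R^n$ by an operator that is bounded on $H^k$ for
$0\le k\le3$. Let $d$ be the signed distance to $\Gamma$, positive in $\Omega$. It is
$C^3$ near $\Gamma$. Put $\Gamma_r=\{|d|<r\}$. Integration along normals gives
\begin{align}
\norm h_{L^2(\Gamma_{2r})}^2&\le Cr\norm h_{L^2(\R^n)}\norm h_{H^1(\R^n)},\label{strip}\\
\norm h_{L^2(\Omega\cap\Gamma_r)}&\le Cr\norm{\nabla h}_{L^2(\Omega\cap\Gamma_r)}
\qquad\text{if }h|_\Gamma=0.\label{strip0}
\end{align}

\emph{Step 1: Expansion.} With $b_r(x)=\int_\Sp1_\Omega(x+r\sigma)\sigma\dd\sigma$,
\[
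L_ru(x)=-\frac{2n}r\,b_r\cdot\nabla u(x)
-2n\int_\Sp\int_0^11_\Omega(x+r\sigma)(1-t)D^2u(x+tr\sigma)[\sigma,\sigma]\dd t\dd\sigma .
\]
On $\Omega\setminus\Gamma_r$ the indicator equals one and $b_r=0$. Replacing
$D^2u(x+tr\sigma)$ by $D^2u(x)$ there produces $-\Delta u(x)$. Hence
\begin{equation}\label{inner}
\norm{S_ru}_{L^2(\Omega\setminus\Gamma_r)}\le C\min\{\norm u_{H^2},r\norm u_{H^3}\}.
\end{equation}
For $x\in\Omega\cap\Gamma_r$, write $\sigma=s\nabla d(x)+\sqrt{1-s^2}\,\tau$ with a unit
vector $\tau\perp\nabla d(x)$. As $D^2d\,\nabla d=0$, we have
\[
\frac{d(x+r\sigma)}r=q(\sigma)+O(r^2),\qquad
q(\sigma)=\frac{d(x)}r+s+\frac r2(1-s^2)D^2d(x)[\tau,\tau].
\]
Since $q$ is even in $\tau$, the vector $\int_{\{q>0\}}\sigma\dd\sigma$ is parallel to
$\nabla d(x)$. Since $\partial_sq\ge\frac12$, the condition $|q|\le Cr^2$ confines $s$,
for each $\tau$, to an interval of length $Cr^2$. The density of $s$ is a multiple of
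$(1-s^2)^{(n-3)/2}$, so $\{|q|\le Cr^2\}$ has measure at most $Cr$. Therefore
$|b_r\cdot\nabla u|\le|\nabla d\cdot\nabla u|+Cr|\nabla u|$. Applying \eqref{strip0} to
$\nabla d\cdot\nabla u$, we obtain
\begin{equation}\label{outer}
\norm{S_ru}_{L^2(\Omega\cap\Gamma_r)}\le C\norm{\nabla u}_{L^2(\Gamma_{2r})}+C\norm{D^2u}_{L^2(\Gamma_{2r})}.
\end{equation}
Together with \eqref{inner}, this proves the first estimate in \eqref{Sr}.

\emph{Step 2: Frequency decomposition.} For $u\in H^3\cap H^2_N$, estimates
\eqref{strip}, \eqref{inner} and \eqref{outer} give
\[
|(S_ru,\phi)|\le Cr\norm u_{H^3}\norm\phi
+Cr\big(\norm u_{H^2}\norm u_{H^3}\norm\phi\,\norm\phi_{H^1}\big)^{1/2}.
\]
Let $P_j$, $j\ge0$, be the spectral projection of $1+\mathcal L_0$ for
$[4^j,4^{j+1})$. Elliptic regularity yields $\norm{P_ju}_{H^i}\le C2^{ij}\norm{P_ju}$
for $i\le3$. Thus, for $j\le k$,
\[
|(S_rP_ju,P_k\phi)|\le Cr\,2^{5j/2+k/2}\norm{P_ju}\norm{P_k\phi}.
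\]
For $j>k$, the symmetry of $S_r$ gives this bound with the factor $2^{5k/2+j/2}$. In
both cases,
\[
|(S_rP_ju,P_k\phi)|\le Cr\,2^{-|j-k|/2}\big(4^j\norm{P_ju}\big)\big(2^k\norm{P_k\phi}\big).
\]
By the first estimate in \eqref{Sr}, we may expand $(S_ru,\phi)$ in $j$ and $k$ for any
$u\in H^2_N$. Young's inequality for sequences completes the proof.
\end{proof}

\subsection{Consistency on the torus}

Here $c$ has half a derivative more than $H^2$, however singular $F$ is. The proof
borrows two ideas from the obstacle problem: the nondegeneracy argument of
\cite{Caff}, and the $L^1$ estimate behind the $BV$ regularity of the Laplacian in
\cite{BK}.

\begin{lemma}\label{consT}
Let $\Omega=\TT$. Let $c\in W^{2,6}$ solve $-\Delta c+\xi=g$ with $\xi\in\partial F(c)$
and $g\in H^1$. Then
\[
\norm{S_rc}\le C\hat r^{1/2}\norm g_{H^1},\qquad\norm{S_rc}_*\le C\hat r^{3/2}\norm g_{H^1}.
\]
\end{lemma}

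\begin{proof}
Let $G(x)=\sup_{R>0}\big(|B_R|^{-1}\int_{B_R(x)}|g|^{7/4}\big)^{4/7}$. The map
$g\mapsto G$ is sublinear, bounded on $L^2(\TT)$, and commutes with translations.
Hence $\norm G_{H^1}\le C\norm g_{H^1}$, as in \cite{Kin}.

\emph{Step 1: $|\xi|\le C_2G$ a.e., for a dimensional constant $C_2\ge2$.}
Almost every point has the following properties: $c$ has a second-order Taylor
expansion there, the equation and the inclusion hold, and $|g|\le G$. Take such a point
as the origin, and suppose that $\lambda:=\xi(0)>C_2G(0)$. Put $u=c-c(0)$. Monotonicity
gives $\Delta u\ge\lambda-|g|$ on $\{u>0\}$. Since $\Delta c(0)>\lambda/2$, averaging
the Taylor expansion over spheres shows that
\begin{equation}\label{growth}
\max_{\overline{B_R}}u\ge\frac{\lambda R^2}{8n}
\end{equation}
for small $R$. We claim that \eqref{growth} for $R$ implies \eqref{growth} for $2R$.

Let $x_0$ be a maximum point of $u$ in $\overline{B_R}$. Let $w\ge0$ solve
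$-\Delta w=|g|$ in $B_{2R}$ with zero boundary values. As $\frac74>\frac n2$, we have
$w\le CR^2G(0)<\lambda R^2/(8n)$ if $C_2$ is large. The continuous function
$u-w-\frac\lambda{2n}|x-x_0|^2$ is subharmonic in $B_{2R}\cap\{u>0\}$ and positive at
$x_0$. So it is positive at a boundary point $y$ of this set. Then $u(y)>0$, which
forces $|y|=2R$ and $u(y)\ge\lambda R^2/(2n)$. This proves the claim.

Iteration contradicts the boundedness of $c$. Thus $\xi\le C_2G$, and the argument
for $-\xi$ is symmetric.

\emph{Step 2: Translations.} Let $W=G+G(\cdot+h)$. Test
$-\Delta\delta_hc+\delta_h\xi=\delta_hg$ with
$W\delta_hc/(|\delta_hc|^2+\eta^2)^{1/2}$, drop the nonnegative term containing
$|\nabla\delta_hc|^2$, and let $\eta\to0$. We have $\delta_h\xi\,\delta_hc\ge0$, and
$\delta_h\xi=\delta_hg$ a.e.\ on $\{\delta_hc=0\}$. Hence
\[
\int W|\delta_h\xi|\le\int W|\delta_hg|+\int|\nabla W||\nabla\delta_hc|\le C|h|\norm g_{H^1}^2,
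\]
where we used $\norm{D^2c}=\norm{\xi-g}\le C\norm g$. Since $|\delta_h\xi|\le C_2W$, it
follows that $\norm{\delta_h\Delta c}^2\le C|h|\norm g_{H^1}^2$ for $|h|\le1$. Averaging
over $|h|<\hat r$ gives
\[
\sum_{k\in\mathbb Z^n}\min\{1,\hat r^2|k|^2\}\,|\widehat{\Delta c}(k)|^2\le C\hat r\norm g_{H^1}^2 .
\]
The symbol $2nr^{-2}\int_\Sp(1-\cos(rk\cdot\sigma))\dd\sigma$ of $L_r$ differs from $|k|^2$
by at most $C|k|^2\min\{1,\hat r^2|k|^2\}$. Both estimates follow.
\end{proof}

\subsection{A convexity inequality for the capillary force}

The following lemma replaces strict separation.

\begin{lemma}\label{flow}
Let $c\in H^2$, $c_1\in L^\infty$ and $\xi,\xi_1\in L^6$, with $\xi\in\partial F(c)$ and
$\xi_1\in\partial F(c_1)$. Put $M=(\xi_1-\xi,c_1-c)\ge0$. Then, for all $\ww\in\Vs$,
\[
|(\xi_1-\xi,\ww\cdot\nabla c)|^2\le CM\norm{\xi_1}_6\norm c_{H^2}\norm{\nabla\ww}^2 .
\]
\end{lemma}

\begin{proof}
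By density, we may take $\ww$ smooth, and compactly supported if $\Omega$ is a bounded
domain. Its flow $X_s$ preserves $\Omega$ and Lebesgue measure, so
$\int F(c\circ X_s)=\int F(c)$. Using convexity twice, we get
\[
(\xi_1,c\circ X_s-c_1)\le\int F(c)-\int F(c_1)\le(\xi,c-c_1).
\]
This says that $(\xi_1,c\circ X_s-c)\le M$ for all $s\in\R$. Moreover,
\[
c\circ X_s-c=s\,\ww\cdot\nabla c+\int_0^s(s-t)\big((\ww\cdot\nabla)^2c\big)\circ X_t\dd t,
\]
and
\[
\norm{(\ww\cdot\nabla)^2c}_{6/5}\le\norm\ww_6^2\norm{D^2c}+\norm\ww_6\norm{\nabla\ww}\norm{\nabla c}_6
\le C\norm c_{H^2}\norm{\nabla\ww}^2 .
\]
Consequently,
\[
s\,(\xi_1,\ww\cdot\nabla c)\le M+Cs^2\norm{\xi_1}_6\norm c_{H^2}\norm{\nabla\ww}^2
\qquad\text{for all }s\in\R .
\]
Optimizing in $s$ gives the asserted bound for $(\xi_1,\ww\cdot\nabla c)$. The special
case $(c_1,\xi_1)=(c,\xi)$ shows that $(\xi,\ww\cdot\nabla c)=0$.
\end{proof}

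\subsection{Comparison of the two solutions}

Let $\ell$ be small. In Steps 1--4 we consider a nonlocal and a local solution of
\eqref{W1}--\eqref{W2} with admissible data, both satisfying \eqref{bounds}. The
momentum equation is not used there. We assume that the constant
$m=\bar c_\eps-\bar c$ is small, and set
\[
\Lambda=1+\norm{\nabla\mu_\eps}+\norm{\nabla\mu}+\norm{\nabla\vv},\qquad
M=(\tilde\xi,\tc)\ge0,\qquad D=[\tc]^2+M .
\]
By \eqref{bounds}, \eqref{W1} and Lemma~\ref{apriori},
\begin{equation}\label{Lam}
\int_0^T\Lambda^2\le C(1+T),\qquad
\norm{\xi_\eps}_6+\norm\mu_{H^1}+\norm c_{W^{2,6}}+\norm{\partial_tc}_*\le C\Lambda .
\end{equation}

\paragraph{Step 1: The residual.}
For $\phi\in V_\eps$, subtracting the two equations \eqref{W2} gives
\begin{equation}\label{diff}
(\tilde\mu,\phi)=a_\eps(\tc,\phi)+(\tilde\xi-\theta_0\tc,\phi)+\mathcal R(\phi),
\qquad\mathcal R(\phi)=\int(S_rc,\phi)\dd\nu_\eps(r).
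\end{equation}
By \eqref{flat}, $|(S_rc,\phi)|\le C(\norm{S_rc}_*+\ell\norm{S_rc})[\phi]$. In a bounded
domain we apply Lemma~\ref{consB}. On the torus we apply Lemma~\ref{consT} with
$g=\mu+\theta_0c$, and note that $\ell\int\hat r^{1/2}\dd\nu_\eps\le\omega$ by H\"older's
inequality. In both cases,
\begin{equation}\label{res}
|\mathcal R(\phi)|\le C\omega\Lambda[\phi].
\end{equation}

\paragraph{Step 2: Correction of the mass.}
Testing with $\NN(\tc-m)$ would produce the term $m\int\tilde\xi$, which we cannot bound
quadratically without separation. We therefore place the excess mass where $c$ is away
from $\pm1$.

Fix $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi(s)=1$ for
$|s|\le1-\delta_0/2$. Then $\overline{\psi(c)}\ge1/C$. Otherwise, \eqref{bounds} and
Rellich's theorem would provide $u\in H^1$ with $|\bar u|\le1-\delta_0$ and
$|u|>1-\delta_0/2$ a.e., which is impossible on a connected domain. Define
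\[
\zeta=\psi(c)\big/\overline{\psi(c)},\qquad e=\tc-m\zeta,\qquad\text{so that }\bar e=0 .
\]
The chain rule gives $\langle\partial_t\psi(c),\phi\rangle=\langle\partial_tc,\psi'(c)\phi\rangle$,
and $\norm{\psi'(c)\phi}_{H^1}\le C\Lambda\norm\phi_{H^1}$ by \eqref{Lam}. Hence
\begin{equation}\label{zeta}
\norm\zeta_\infty+\norm{\nabla\zeta}\le C,\qquad\norm{\partial_t\zeta}_*\le C\Lambda^2 .
\end{equation}
At points where $|\tc|\ge2|m|\zeta$, we have $|m\zeta\tilde\xi|\le\frac12\tilde\xi\tc$. At
all other points, $c\in\operatorname{supp}\psi$ and $|\tc|\le C|m|$. As $m$ is small,
$c$ and $c_\eps$ then lie in a fixed compact subinterval of $(-1,1)$, and
$|\tilde\xi|\le C|m|$. Thus
\begin{equation}\label{mono}
(\tilde\xi,e)\ge\tfrac12M-Cm^2 .
\end{equation}

\paragraph{Step 3: The phase-fields.}
Testing the difference of the equations \eqref{W1} with $\NN e$ yields
\begin{equation}\label{ident}
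\frac12\ddt\norm e_*^2+(\tilde\mu,e)=(c_\eps\tv+\tc\vv,\nabla\NN e)-m\langle\partial_t\zeta,\NN e\rangle .
\end{equation}
By \eqref{L3}, $\ell^2\le\omega$ and \eqref{zeta}, the right-hand side is at most
\[
\big(\norm\tv+C\Lambda([\tc]+|m|+\omega)+C|m|\Lambda^2\big)\norm e_* .
\]
We expand $(\tilde\mu,e)$ by \eqref{diff}. From \eqref{zeta}, \eqref{res} and
\eqref{interp}, we get for small $\ell$
\begin{gather*}
a_\eps(\tc,e)\ge[\tc]^2-C|m|[\tc],\qquad|\mathcal R(e)|\le C\omega\Lambda([\tc]+|m|),\\
\theta_0|(\tc,e)|\le C\norm e^2+Cm^2\le\tfrac18[\tc]^2+C\norm e_*^2+Cm^2 .
\end{gather*}
With \eqref{mono} and Young's inequality, we arrive at
\begin{equation}\label{CH}
\ddt\norm e_*^2+D\le C\Lambda^2\big(\norm e_*^2+m^2+\omega^2\big)+2\norm\tv\norm e_* .
\end{equation}
We also record that $\norm{e(0)}_*+|m|\le C\norm{\tc_0}_{(H^1)'}$ and
\begin{equation}\label{back}
\norm\tc_{(H^1)'}\le C(\norm e_*+|m|),\qquad\norm\tc^2+\mathcal E_\eps(\tc)\le C(D+m^2).
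\end{equation}

\paragraph{Step 4: The capillary forces.}
Let $\tilde\kk=c\nabla\mu-c_\eps\nabla\mu_\eps$ and $\ww\in\Vs$. The function
$\phi=\ww\cdot\nabla c$ satisfies $\norm\phi_{H^1}\le C\Lambda\norm{\nabla\ww}$ by
\eqref{Lam}. Integration by parts and \eqref{diff} give
\[
(\tilde\kk,\ww)=-(\tc\nabla\mu_\eps,\ww)+a_\eps(\tc,\phi)-\theta_0(\tc,\phi)
+\mathcal R(\phi)+(\tilde\xi,\phi).
\]
By \eqref{L3}, the first three terms are bounded by
$C\Lambda([\tc]+|m|+\omega)\norm{\nabla\ww}$. By \eqref{res}, the fourth is bounded by
$C\omega\Lambda^2\norm{\nabla\ww}$. By Lemma~\ref{flow}, the last is bounded by
$C\Lambda M^{1/2}\norm{\nabla\ww}$. Therefore
\begin{equation}\label{force}
\norm{\tilde\kk}_\sigma\le C\Lambda D^{1/2}+C\Lambda^2(|m|+\omega).
\end{equation}

\paragraph{Step 5: Completion of the proof of Theorem~\ref{T1}.}
Put $\eta=\Err_\eps^0+\omega$. By \eqref{bounds}, the left-hand sides in (i) and (iii)
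are at most $C(1+T)$. We may therefore assume that $C_3e^{C_3T}\eta\le1$, with $C_3$ as
large as we wish. In particular, $\ell$ and $m$ are small. By Lemma~\ref{chain},
$\vv_\eps$ and $\vv$ are Leray--Hopf solutions.

We first choose a time $\tau\in(0,T]$ and a solution $\uu$ of the Navier--Stokes
equations on $[0,\tau]$ with force $-c_\eps\nabla\mu_\eps$, such that
\begin{equation}\label{aux}
\int_0^\tau\big(\norm\uu_{2n}^4+\norm\vv_{2n}^4\big)\le C,\qquad
\norm{\uu(0)-\vv_0}_\sigma+\sup_{[0,\tau]}\norm{\vv_\eps-\uu}\le C\eta .
\end{equation}
If $n=2$, take $\uu=\vv_\eps$ and $\tau=T$, and use Ladyzhenskaya's inequality. If $n=3$,
choose $\uu_0\in\Vs$ with $\norm{\nabla\uu_0}\le K$ and
$\norm{\uu_0-\vv_0}_\sigma+\norm{\vv_{\eps,0}-\uu_0}\le C\eta$. Let $\uu$ be the strong
solution with this datum. Let $\tau$ be the supremum of all $t\le T$ such that $\uu$
exists on $[0,t]$ and $\norm{\uu-\vv}_{L^4(0,t;L^6)}\le1$. By Proposition~\ref{NS} and
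\eqref{serrin}, $\vv$ is a strong solution, $\uu$ exists on $[0,\tau]$, both are bounded
by $C$ in $L^\infty(0,\tau;H^1)\cap L^2(0,\tau;H^2)$, and \eqref{aux} holds.

Let $\zz=\uu-\vv$ and $\ww=A_S^{-1}\zz$. Since $\partial_t\zz\in L^2(0,\tau;(\Vs)')$, we
may test with $\ww$:
\[
\frac12\ddt\norm\zz_\sigma^2+\norm\zz^2=(\uu\otimes\zz+\zz\otimes\vv,\nabla\ww)+(\tilde\kk,\ww).
\]
We use $\norm{\nabla\ww}_{2n/(n-1)}\le C\norm\zz_\sigma^{1/2}\norm\zz^{1/2}$ for the first
term on the right and \eqref{force} for the second. We then add \eqref{CH}, where
$\norm\tv\le\norm\zz+C\eta$. For $Y=\norm e_*^2+\norm\zz_\sigma^2$, Young's inequality gives
\[
Y'+\tfrac12D+\tfrac12\norm\zz^2\le C\big(\Lambda^2+\norm\uu_{2n}^4+\norm\vv_{2n}^4\big)Y+C\Lambda^2\eta^2 .
\]
By Gronwall's lemma, \eqref{Lam} and \eqref{aux},
\begin{equation}\label{gron}
\sup_{[0,\tau]}Y+\int_0^\tau\big(D+\norm\zz^2\big)\le Ce^{CT}\eta^2 .
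\end{equation}
For $n=3$, we finish with a continuation argument in the spirit of \cite{CCRT}. We have
\[
\int_0^\tau\norm\zz_6^4\le C\sup_{[0,\tau]}\norm{\nabla\zz}^2\int_0^\tau\norm\zz\norm{A_S\zz}
\le Ce^{CT}\eta\le\tfrac12
\]
if $C_3$ is large. By the definition of $\tau$, this forces $\tau=T$.

Now (i) follows from \eqref{back}, \eqref{aux} and \eqref{gron}. In the situation of
(ii), we may take $\uu_0=\vv_{\eps,0}$, because $\norm{\tv_0}_\sigma\le C\Err_\eps^0$. Then
$\vv_\eps=\uu$ by Proposition~\ref{NS}(a), which proves (ii). In (iii) we have
$\Lambda\le C$. So \eqref{force} and \eqref{gron} give
$\norm{\tilde\kk}_{L^2(\Vs)'}\le Ce^{CT}\eta$, and Proposition~\ref{NS}(a) applies.
\hfill$\Box$

\paragraph{Step 6: Completion of the proof of Theorem~\ref{T2}.}
Here $\vv=\vv_\eps$, $m=0$ and $\mathbf h_\eps=\tilde\kk$. By \eqref{free} and
$\norm{\vv_\eps}_{L^2L^2}\le C$, the local solution satisfies \eqref{bounds}. As before,
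we may assume that $\ell$ is small. Since $\tv=0$, \eqref{CH} gives
$\sup\norm\tc_*^2+\int_0^TD\le Ce^{CT}\omega^2$. The assertion follows from \eqref{back}
and from integrating \eqref{force} in time.\hfill$\Box$

\begin{remark}\label{smooth}
If $\Omega=\TT$ and $c\in L^2H^3$, the symbol of $L_r$ gives
$\norm{S_rc}_*+\hat r\norm{S_rc}\le C\hat r^2\norm c_{H^3}$. After adding $\norm c_{H^3}$ to
$\Lambda$, the same proof yields Theorem~\ref{T1} with $\alpha=2$. The constant then also
depends on $\norm c_{L^2H^3}$.
\end{remark}

\section{Proof of Theorem~\ref{T3}}\label{S5}

In this section, $C$ and $\kappa$ denote positive constants independent of $\eps$. We
keep the notation $\mathcal R$, $M$, $D$ of Section~\ref{S4}.

\subsection{Bounded domains}

\paragraph{Step 1: The initial datum.}
Let $x_0\in\Gamma$ have maximal distance from the origin. The principal curvatures are
positive there, so $\Omega\cap B_R(x_0)$ is convex for a small $R>0$. Choose
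$\phi\in C^2(\overline\Omega)$, supported in $B_\delta(x_0)$ with $\delta\le R/2$, constant
along normals near $\Gamma$, and not locally constant on $\Gamma$. We claim that for
small $\delta$,
\begin{equation}\label{deficit}
-(S_r\phi,\phi)=\norm{\nabla\phi}^2-(L_r\phi,\phi)\ge\kappa\hat r\qquad\text{for all }r>0 .
\end{equation}
For $r\ge R/2$, this follows from $\norm{L_r}\le16n/R^2$ and
$\norm\phi\le C|B_\delta|^{1/3}\norm\phi_{H^1}$. For $r<R/2$, every pair of points
contributing to $(L_r\phi,\phi)$ is joined by a segment in $\Omega$. Hence
\[
(L_r\phi,\phi)\le n\int_0^1\int_\Sp\int_\Omega1_\Omega(y-tr\sigma)\,
|\sigma\cdot\nabla\phi(y)|^2\dd y\dd\sigma\dd t .
\]
Without the indicator, the right-hand side equals $\norm{\nabla\phi}^2$. As $R$ is small,
the indicator vanishes when $d(y)<r/8$, $t>\frac12$ and $\sigma\cdot\nabla d(y)>\frac12$.
So $-(S_r\phi,\phi)\ge\kappa\int_{\Omega\cap\Gamma_{r/8}}|\nabla\phi|^2\ge\kappa r$, which
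proves \eqref{deficit}.

By \eqref{Sr}, property \eqref{deficit} persists under small perturbations in $H^2_N$. We
may thus replace $\phi$ by a finite sum of Neumann eigenfunctions. Subtracting the mean
and scaling, we arrange $\bar\phi=0$ and $|\phi|\le\frac14$. We take $c_0=\phi$.

\paragraph{Step 2: The lower bound.}
Since $-\Delta c_0+f'(c_0)\in H^1$, the local system has a strong solution for a short
time, with $\vv\in L^\infty\Vs$ and $c\in L^\infty H^2$, see \cite{GMT} and
\cite[Proposition~2.4]{HKP}. By interpolation, $c$ is continuous with values in
$H^1\cap L^\infty$. Using \eqref{Sr} and \eqref{deficit}, we fix $T>0$, independent of
the kernel, such that on $[0,T]$
\[
|c|\le\tfrac12,\qquad
-\mathcal R(\phi)=-\int(S_r\phi,c)\dd\nu_\eps
\ge\big(\kappa-C\norm{\nabla(c-\phi)}\big)\omega\ge\tfrac\kappa2\,\omega .
\]
Testing the difference of the equations \eqref{W1} with $\NN\phi$ and using \eqref{diff}
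gives
\[
-\int_0^T\mathcal R(\phi)=(\tc(T),\NN\phi)
+\int_0^T\Big[a_\eps(\tc,\phi)+(\tilde\xi-\theta_0\tc,\phi)-(c_\eps\tv+\tc\vv,\nabla\NN\phi)\Big].
\]
Here $|a_\eps(\tc,\phi)|\le C\norm\tc$ by \eqref{Sr}, and $\nabla\NN\phi$ is bounded. As in
\cite[Section~5]{HKP}, we distinguish $|\tc|\le\frac14$ from $|\tc|>\frac14$ and find
$|\tilde\xi|\le C(1+|\tilde\xi|)|\tc|$. By Lemma~\ref{apriori}, this implies
$\norm{\tilde\xi}_{L^1L^1}\le C\norm\tc_{L^2L^2}$. The right-hand side is therefore
bounded by $C$ times the sum of the three norms in (a). This proves (a).

\subsection{The torus}

The idea is to make $\mu$ much larger than $|\ln\eps|$ for a short time. At the scale
$\eps$, the logarithmic potential then acts like an obstacle, and $\Delta c$ has a jump.

\paragraph{Step 1: The initial data.}
Put $\lambda=1/|\ln\eps|$. The local solution will depend only on $x=x_1$ and $t$. Fix a
smooth periodic function $0\le b\le1$ with $b=1$ on $[-1,1]$ and $b\not\equiv1$. Fix
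$\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For
$|x|\le\pi$, define
\[
c_0(x)=b(x)-\tfrac12\lambda^{-3/2}x_-^2\,\chi(x/\lambda),\qquad
\xi_0(x)=\lambda^{-3/2}\chi(x/\lambda)1_{\{x>0\}} .
\]
The data $(0,c_0)$ are $0$-admissible, uniformly for small $\eps$. The function
$g_0=-c_0''+\xi_0$ is smooth with $\norm{g_0'}\le C\lambda^{-2}$, and $c_0=1$ on the
support of $\xi_0$.

Let $(c,\mu)$ solve the one-dimensional periodic Cahn--Hilliard equation with datum
$c_0$, see \cite{DD}. The force $-c\mu'\mathbf e_1$ vanishes on $\Vs$. So $\vv=0$ gives a
local weak solution, and \eqref{serrin} holds. With $Z(t)=\int_0^t\norm{\mu'}^2\le C$,
\begin{equation}\label{close}
\norm{c(t)-c_0}_*\le(tZ(t))^{1/2},\qquad\norm{c(t)-c_0}_\infty\le Ct^{1/8}.
\end{equation}
The second bound uses $\norm u_\infty\le C\norm u_*^{1/4}\norm{u'}^{3/4}$ for functions of
one variable with zero mean. Since $(\xi_0,c_0-c)\ge0$, we have
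$\frac12\norm{c_0'}^2-\frac12\norm{c'}^2\le(g_0,c_0-c)$. The energy inequality thus gives
\[
Z(t)\le C\lambda^{-2}(tZ(t))^{1/2}+\norm{f(c_0)-f(c(t))}_1 .
\]
Let $t=\tau\lambda^4$, with $\tau\in(0,1)$ to be fixed below. By \eqref{close}, the last
term tends to zero with $\eps$. Hence $Z(\tau\lambda^4)\le C\tau$ for small $\eps$, with
$C$ independent of $\tau$. By Chebyshev's inequality and \eqref{bounds}, there is a set
$I\subset(0,\tau\lambda^4)$ with $|I|\ge\tau\lambda^4/2$ on which
\begin{equation}\label{good}
\norm{\mu'}\le C\lambda^{-2},\qquad\norm{\nabla\tilde\mu}\le\eps^{-1/2}.
\end{equation}

\paragraph{Step 2: The profile at scale $\eps$.}
Fix $t\in I$. For $|s|\le1$, put
\[
u(s)=\lambda^{-1/2}(1-c(\lambda s)),\quad
\gamma(s)=\lambda^{3/2}(\mu+\theta_0c)(\lambda s),\quad
\Xi(s)=\lambda^{3/2}F'(c(\lambda s)).
\]
Then $u\ge0$ and $u''=\gamma-\Xi$. By \eqref{close} and \eqref{good},
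$|u-\frac12s_-^2|\le C\tau^{1/8}$ and $\norm{\gamma'}_{L^2(-1,1)}\le C$, with $C$
independent of $\tau$. By \eqref{log}, $\Xi\ge0$, and $\Xi\le C\lambda^{1/2}$ where
$u\ge\eps^4$. Choose first $h\in(0,1)$ and then $\tau$, independently of $\eps$, such that
\[
\operatorname*{osc}_{[-h,h]}\gamma\le\tfrac18,\qquad|u-\tfrac12s_-^2|\le\frac{h^2}{1000}.
\]
On $[-h,-h/2]$ we have $u>\eps^4$. The second difference of $u$ over this interval shows
that a weighted mean of $u''$ differs from $1$ by at most $0.064$. So, for small $\eps$,
we have on $[-h,h]$
\[
\tfrac34\le\gamma\le\tfrac54,\qquad u''\le\tfrac54,\qquad u''\ge\tfrac12\ \text{ where }u\ge\eps^4 .
\]
By the last property, $\{s\in[-h,h]:u\le\eps^4\}$ is an interval. It meets both
$[0,h/4]$ and $[3h/4,h]$. Otherwise, the second difference over one of these intervals
would be at least $h^2/128$, although $0\le u\le h^2/1000$ there.

Let $s_*\in(-h/2,h/4]$ be its left endpoint. Then $u(s_*)=\eps^4$, and
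$u(s_*+\eps^2)\ge0$ implies $-2\eps^2\le u'(s_*)\le0$. Set $x_*=\lambda s_*$,
$A=\lambda^{-3/2}\gamma(s_*)$ and
\[
P(y)=\frac{1-c(x_*+\eps y)}{A\eps^2}=\frac{\lambda^2}{\gamma(s_*)\eps^2}\,u(s_*+\eps y/\lambda).
\]
We have $P(0)=O(\eps^2)$ and $P'(0)=O(\eps)$. On bounded sets, $P''=1+o(1)$ for $y<0$ and
$0\le P\le P(0)$ for $y>0$. Therefore
\begin{equation}\label{profile}
P(y)\to\tfrac12y_-^2\qquad\text{as }\eps\to0,\text{ locally uniformly in $y$ and uniformly in }t\in I.
\end{equation}

\paragraph{Step 3: A lower bound for the dissipation.}
For $y<0$, let $Q(y)=\frac12\int_{\R^n}J_1(z)(y+z_1)_+^2\dd z$. This function is positive
near $0$ and vanishes far from $0$. So there is $\varphi\in C_c^\infty(-\infty,0)$ with
$\int\varphi=0$ and $\int Q\varphi\ne0$. Let $S$ be the whole-space operator
$\mathcal L_1+\Delta$ acting on functions of one variable. Then $S\varphi$ is bounded,
compactly supported, and orthogonal to $1$ and $y^2$. Hence
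\[
\int\tfrac12y_-^2\,S\varphi=-\int\tfrac12y_+^2\,S\varphi=\int Q\varphi\ne0 .
\]
For $\phi(x)=\varphi((x-x_*)/\eps)$ and small $\eps$, \eqref{profile} now gives
\[
|\mathcal R(\phi)|=(2\pi)^{n-1}A\eps\,\Big|\int P\,S\varphi\dd y\Big|\ge\kappa A\eps .
\]
Moreover, $\norm\phi_1\le C\eps$, $\norm\phi_*\le C\eps^{3/2}$ and $[\phi]\le C\eps^{-1/2}$.

On the support of $\phi$ we have $c\ge0$ and $1-c\ge\kappa A\eps^2$. At points there with
$|\tc|\le(1-c)/2$, formula \eqref{log} gives $|\tilde\xi|\le C$. At the remaining points,
$|\tilde\xi|\le C\tilde\xi\tc/(A\eps^2)$. Inserting all this and \eqref{good} into
\eqref{diff}, we obtain
\[
\kappa A\eps\le C\eps+C\eps^{-1/2}D^{1/2}+\frac{CD}{A\eps^2}.
\]
Since $A\ge\frac34\lambda^{-3/2}\to\infty$, it follows that
$D\ge\kappa A^2\eps^3\ge\kappa\lambda^{-3}\eps^3$ on $I$. Hence
\begin{equation}\label{Dlow}
\int_0^TD\ge\kappa\lambda\eps^3 .
\end{equation}

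\paragraph{Step 4: Completion of the proof.}
Here $m=0$, $\vv=0$ and $\tc_0=0$. Integrating \eqref{ident} and using \eqref{diff} and
\eqref{res}, we find
\begin{align*}
\int_0^TD&\le\int_0^T\Big[(c_\eps\tv,\nabla\NN\tc)+\theta_0\norm\tc^2-\mathcal R(\tc)\Big]\\
&\le C\Err_\eps(T)^2+C\eps^{3/2}\Err_\eps(T)\le C\eps^{3/2}\Err_\eps(T).
\end{align*}
The last step uses Theorem~\ref{T1}(i). Together with \eqref{Dlow}, this gives
$\Err_\eps(T)\ge\kappa\lambda\eps^{3/2}$, which is (b).\hfill$\Box$

\end{document}
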